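\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spe}{sp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\km}{\mathfrak m}
\newcommand{\kp}{\mathfrak p}
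\newcommand{\kq}{\mathfrak q}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\resultpart}[1]{\par\bigskip\noindent{\bfseries #1}\par\nobreak\smallskip}

\begin{document}

\title[Specializations of modular points]{Specializations of modular points and Serre's conjecture for reducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on any blow-up of an odd two-dimensional Galois deformation space over $\Q$ with fixed determinant, the cuspidal modular points of all weights and all $p$-power levels specialize into finitely many curves. Here $p$ is any odd prime. Consequently, the non-split reducible mod $p$ representations that arise from newforms with a given ramification set lie in a family of dimension at most one, however large the space of extensions is. In particular, the tame level of a modular lift of a reducible representation cannot be bounded in terms of its conductor. Over every abelian totally real field in which $p\ge5$ splits completely, we construct reducible representations that have irreducible lifts with prescribed ramification, none of which is a twist of a Hodge--Tate representation. This answers a question of X.~Zhang in the negative.
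\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and a totally real field $F$ of degree $n$ in which $p$ splits completely. Fix a finite set $\Sigma$ of finite places including those above $p$, and put $G=G_{F,\Sigma}$. For a totally odd character $\bar\chi:G\to\F^\times$, let $\PP$ be the projective space of lines in $H^1(G,\F(\bar\chi^{-1}))$. A point $x\in\PP(\Fbar)$ is an isomorphism class of non-split representations
\[
\bar\rho_x\cong\begin{pmatrix}1&*\\0&\bar\chi\end{pmatrix}.
\]
One can ask which of the $\bar\rho_x$ lift to irreducible representations of $G$, and which lift to modular ones. The second question is the analogue of Serre's conjecture, with the ramification set prescribed in advance.

All these lifts lie in a single Eisenstein pseudo-deformation space, and $x$ is recovered by specializing on a blow-up of that space. We show that the density of modular points does not survive this specialization. As a result, the two questions have different answers.

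\subsection{Previous work}

An odd irreducible two-dimensional mod $p$ representation of $G_\Q$ arises from a newform whose level is its Artin conductor \cite{KW}. For reducible representations, Hamblen--Ramakrishna \cite{HR} and Fakhruddin--Khare--Patrikis \cite{FKP} construct modular lifts after adding auxiliary primes, which depend on the extension class. It is known that the conductor and Serre weight do not always predict a lift \cite[Proposition 7.7]{FKP}. This leaves open whether some larger level, depending only on $p$ and the conductor, always suffices.

With $\Sigma$ fixed, Berger--Klosin \cite{BK} study the span of the modular extension classes. Deo \cite{Deo} proves density of modular points under hypotheses that make $\PP$ a point. Zhang \cite{Zhang}, building on \cite{GM,Pan}, removes this cyclicity hypothesis. That paper determines the dimensions of the pseudo-deformation spaces over $\Q$, and proves density of modular points under a local condition. It then asks whether every component of the deformation space of $\bar\rho_x$ that contains an irreducible point also contains an irreducible modular point \cite[Question 5.6.2(1)]{Zhang}.

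There are also restrictions on the $p$-adic position of eigenforms when the level at $p$ is bounded. See \cite{CE,PanNote} and the finiteness conjecture of Kiming--Rustom--Wiese \cite{KRW}. For Zhang's question, both the weight and the level at $p$ must be allowed to vary.

\subsection{Main results}

We first state a general restriction on modular points, and then apply it to extension classes.

Let $\bar T:G\to\F$ be a totally odd two-dimensional pseudo-representation. Choose a de Rham lift $\chi:G\to\cO^\times$ of $\det\bar T$, and let $R$ be the universal pseudo-deformation ring with determinant $\chi$. Every representation $\rho:G\to\GL_2(\overline{\Q}_p)$ lifting $\bar T$ has a unique twist, by a residually trivial character, with determinant $\chi$. Let $z_\rho$ be the corresponding point of $R$.

When $F=\Q$, we call $z$ \emph{modular} if $z=z_{\rho_f}$ for a cuspidal newform $f$ of any weight $k\ge1$ and any level supported on $\Sigma$.

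For $v\mid p$, let $\Delta_v(z)$ be the square of the difference of the two Hodge--Tate--Sen weights at $v$. It is invariant under twisting. We say that $z$ has \emph{integral weight} if $\Delta_v(z)\in\Z_p$ for all $v\mid p$. This holds for every twist of a Hodge--Tate representation.

Some statements use the hypotheses of \cite[Proposition 5.6.1]{Zhang}:
\begin{itemize}
\item[(H)] $\bar T=1+\bar\chi$, the field $F$ is abelian over $\Q$, the character $\bar\chi$ extends to $G_\Q$, and $\bar\chi|_{G_{F_v}}\ne\omega^{\pm1}$ for all $v\mid p$.
\end{itemize}

\resultpart{Part I: Specializations of modular points}

Let $s=(s_0,\dots,s_r)\in R^{r+1}$. For a point $z$ with $s(z)\ne0$, let $\spe_s(z)\in\PP^r(\Fbar)$ be the reduction of $[s_0(z):\dots:s_r(z)]$. By the dimension of a subset of a projective space, we mean the dimension of its Zariski closure.

\begin{thm}[Section \ref{sec:spec-proof}]\label{thm:spec}
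Let $s\in R^{r+1}$ be arbitrary.

1) If $F=\Q$, the set of $\spe_s(z)$ with $z$ modular has dimension at most $1$.

2) Under \textup{(H)}, the set of $\spe_s(z)$ with $z$ irreducible and of integral weight has dimension at most $2n-1$.
\end{thm}

The relevant components of $\Spec R$ have dimension $1+2n$, so their exceptional divisors have dimension $2n$. Thus modular points are never dense in such a divisor. The first assertion places no condition on $\bar T$ beyond oddness.

The proof uses the compactness of $\Z_p$. If points of integral weight specialized densely into an exceptional divisor, then $\Delta_v$ would be a limit of integers for the corresponding divisorial valuation. It would therefore be constant on an affinoid, and hence on the whole component. This is impossible because the weight varies on that component.

\resultpart{Part II: Serre's conjecture with fixed ramification}

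Now let $\bar T=1+\bar\chi$. A \emph{lift} of $x\in\PP(\Fbar)$ is a continuous representation $G\to\GL_2(\overline{\Z}_p)$ with reduction isomorphic to $\bar\rho_x$. It is \emph{irreducible} if it is so over $\overline{\Q}_p$. We define:
\begin{itemize}
\item $\PP^{\mathrm{irr}}$, the set of $x$ with an irreducible lift;
\item $\PP^{\mathrm{int}}$, the set of $x$ with an irreducible lift of integral weight;
\item when $F=\Q$, the set $\PP^{\mathrm{mod}}$ of $x$ that lift to a lattice in some $\rho_f$ as above.
\end{itemize}

\begin{thm}[Section \ref{sec:ext}]\label{thm:ext}
1) If $F=\Q$, then $\dim\PP^{\mathrm{mod}}\le1$ for every odd $\bar\chi$ and every $\Sigma$.

2) Under \textup{(H)}, we have $\dim\PP^{\mathrm{irr}}\le2n$ and $\dim\PP^{\mathrm{int}}\le2n-1$.
\end{thm}

These bounds do not depend on $\Sigma$. Hence no fixed enlargement of the level can repair the strong form of Serre's conjecture.

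\begin{cor}[Section \ref{sec:level}]\label{cor:level}
Let $\bar\chi:G_\Q\to\F^\times$ be odd. There is a finite set $S$ of primes with the following property. For every $M$, there is a non-split extension of $\bar\chi$ by $1$ over $\Fbar$, unramified outside $S$, which does not arise from any newform of prime-to-$p$ level at most $M$. The weight and the level at $p$ are unrestricted.
\end{cor}

For $\bar\chi=\omega^{-1}$ one may take $S=\{2,3,5,p\}$. The extensions in the corollary have bounded conductor, since their Swan conductors away from $p$ are those of $\bar\chi$.

Our last result shows that the gap between the two bounds in Theorem \ref{thm:ext}(2) occurs.

\begin{thm}[Section \ref{sec:examples}]\label{thm:counter}
Let $p\ge5$, and let $F$ be any abelian totally real field in which $p$ splits completely. There exist $\bar\chi$ and $\Sigma$ satisfying \textup{(H)}, with $\dim\PP=2n$, and a dense open subset $U\subset\PP$ such that every $x\in U(\Fbar)$ has the following properties.
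\begin{enumerate}
\item The representation $\bar\rho_x$ has an irreducible lift in characteristic zero, unramified outside $\Sigma$, with determinant $\chi$.
\item No such lift has integral weight. In particular, none is a twist of a Hodge--Tate representation.
\end{enumerate}
For $F=\Q$ and $p=13$, one may take $\bar\chi=\omega^5$ and $\Sigma=\{3,5,13,17\}$.
\end{thm}

Thus \cite[Question 5.6.2(1)]{Zhang} has a negative answer for every field considered there, whenever $p\ge5$.

\begin{rem}
1) The dimension theorems of \cite{Zhang} are an essential input, and our results are narrower in scope than those theorems. We do not prove that $\PP^{\mathrm{mod}}$ is finite, and we do not settle the second part of Zhang's question. See Section \ref{sec:open}.

2) To construct the lifts, we use Ramakrishna's local condition \cite{Ram} and B\"ockle's comparison of local and global relations \cite{Bockle}. The idea of shrinking the reducible locus by Steinberg conditions appears in \cite{Thorne}; see also \cite{DT}. We use two such conditions, with opposite orientations.
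\end{rem}

Section \ref{sec:prelim} states the inputs from deformation theory and Sen theory. Section \ref{sec:spec} proves the specialization theorem, and Section \ref{sec:serre} applies it to extension classes. Section \ref{sec:lifts} constructs the examples.

\subsection{Notations}

The coefficient field $K\subset\overline{\Q}_p$ is finite over $\Q_p$, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. It may be enlarged at any time. A \emph{point} of a complete Noetherian local $\cO$-algebra is a continuous $\cO$-algebra map to $\cO_{K'}$, for some finite $K'/K$ inside $\overline{\Q}_p$.

We write $\varepsilon$ for the cyclotomic character, $\omega$ for its reduction, and $\langle\cdot\rangle:\Z_p^\times\to1+p\Z_p$ for the projection. Frobenius elements are arithmetic, and $q_v$ is the norm of a finite place $v$. We fix a complex conjugation $c_0\in G$.

\section{Galois deformation theory}\label{sec:prelim}

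This section establishes two facts about $\Delta_v$. It satisfies an identity principle, and it is non-constant on the components that concern us.

\subsection{Pseudo-representations}

For a two-dimensional pseudo-representation $T$ of $G$ with $T(c_0)=0$, put
\[
a(\sigma)=\frac{T(\sigma)+T(c_0\sigma)}2,\qquad d(\sigma)=\frac{T(\sigma)-T(c_0\sigma)}2,
\]
and $y(\sigma,\tau)=a(\sigma\tau)-a(\sigma)a(\tau)$. If $T$ is the trace of $\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $\rho(c_0)=\diag(1,-1)$, then $y(\sigma,\tau)=b(\sigma)c(\tau)$. Conversely, when $y(\sigma_0,\tau_0)$ is invertible, Wiles' formula
\begin{equation}\label{eq:wiles}
\sigma\longmapsto
\begin{pmatrix}a(\sigma)&y(\sigma,\tau_0)/y(\sigma_0,\tau_0)\\ y(\sigma_0,\sigma)&d(\sigma)\end{pmatrix}
\end{equation}
defines a representation with trace $T$. Over a field, $T$ is absolutely irreducible exactly when $y\ne0$. See \cite[Section 2.1]{Pan}.

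\subsection{Sen weights in families}

We use the following form of Sen's theorem \cite{Sen}; see also \cite[Section 2.2]{Kisin}.

\begin{thm}[Sen]\label{thm:sen}
Let $\mathcal A$ be an affinoid $K$-algebra, and let $G_{\Q_p}\to\GL_2(\mathcal A)$ be continuous. There is a monic quadratic polynomial over $\mathcal A$ which specializes to the Sen polynomial at every point of $\Sp\mathcal A$.
\end{thm}

Since $F_v=\Q_p$ for $v\mid p$, the discriminant of this polynomial interpolates $\Delta_v$.

Let $A$ be an $\cO$-flat domain quotient of $R$ on which $y\ne0$, and let $\widetilde A$ be its normalization. Let $\mathfrak X$ be the rigid generic fibre of $\Spf\widetilde A$. Let $\mathfrak U\subset\mathfrak X$ be the dense Zariski open subspace where $y\ne0$.

\begin{lem}\label{lem:identity}
The function $\Delta_v$ is analytic on $\mathfrak U$. If its image in the completed local ring at one point of $\mathfrak U$ is a constant $\lambda\in\Z_p$, then $\Delta_v(z)=\lambda$ at every irreducible point $z$ of $A$.
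\end{lem}

\begin{proof}
The completed local rings of $\mathfrak X$ are those of $\widetilde A[1/p]$ \cite[Lemma 7.1.9]{deJong}, so $\mathfrak X$ is normal. Locally on $\mathfrak U$, formula \eqref{eq:wiles} and Theorem \ref{thm:sen} give an analytic function with values $\Delta_v(z)$. These functions glue because $\mathfrak U$ is reduced.

An idempotent function on $\mathfrak U$ is bounded, so it extends to $\mathfrak X$ by the Riemann extension theorem \cite[Theorem 1.6]{Lut}. The functions on $\mathfrak X$ bounded by $1$ form the domain $\widetilde A$ \cite[Theorem 7.4.1]{deJong}. Hence $\mathfrak U$ is connected.

On a connected normal rigid space, a function with zero germ at one point is zero \cite[Lemma 2.1.4]{Conrad}. Apply this to $\Delta_v-\lambda$, and note that every point of $A$ lifts to $\widetilde A$.
\end{proof}

\subsection{Irreducible components}

Let $R^{\mathrm{ps}}$ be the pseudo-deformation ring of $\bar T$ without fixed determinant. Twisting to determinant $\chi$ gives a split injection $R\to R^{\mathrm{ps}}$.

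Suppose that $F=\Q$ and that the prime divisors of $N$ are the elements of $\Sigma\setminus\{p\}$. Let $\T(N)$ be the big Hecke algebra over $\cO$ of tame level $\Gamma_1(N)$. It is Noetherian, and its components have dimension at least $4$ \cite[Theorem 2.7 and Corollary 2.28]{Emerton}. By its definition, the eigenforms of level $N$ are Zariski dense in it, and so in each component. Every cuspidal eigenform of level dividing $Np^m$ defines a point of $\T(N)$; see \cite[Section 1]{Hida} and \cite[Chapters I and III]{Gouvea}. The local factor $\T(N)_\km$ belonging to $\bar T$ is a quotient of $R^{\mathrm{ps}}$.

We write $R_x^\chi$ for the universal deformation ring of $\bar\rho_x$ with determinant $\chi$. The next theorem lists what we need from \cite{Zhang}.

\begin{thm}[Zhang]\label{thm:zhang}
1) If $F=\Q$, every component of $\Spec R$ has dimension $3$.

2) If $F=\Q$ and \textup{(H)} holds, then for suitable $N$ every component of $\Spec R^{\mathrm{ps}}$ is a component of $\Spec\T(N)_\km$.

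3) Suppose that $F\ne\Q$ and \textup{(H)} holds. The reducible locus in $\Spec R$ has dimension at most $2$. A component $\Spec A$ on which $y\ne0$ has dimension $1+2n$. There is a finite $A$-algebra $E$ which is a domain and a finite extension of
\[
\Lambda_F=\widehat\bigotimes_{v\mid p}\cO[[1+p\cO_{F_v}]].
\]
Over $E$, the trace at each $v\mid p$ is $\psi_v+\chi\psi_v^{-1}$, where $\psi_v$ is the tautological character on $1+p\cO_{F_v}$.

4) Under \textup{(H)}, a minimal prime of $R_x^\chi$ whose representation is irreducible contracts to a minimal prime of $R$.
\end{thm}

\begin{proof}
All references are to \cite{Zhang}. Part 1) is Theorems 6.3.1 and A.2.1, together with twisting. Part 2) is the conclusion reached in the proof of Theorem 5.3.1. Part 3) is contained in the proofs of Corollary 2.4.3 and Theorem 5.5.1, with Remark 5.5.2(2) for odd degree. Part 4) is Proposition 5.6.1 and the paragraph following it.
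\end{proof}

We say that the weight \emph{varies} on a component of $\Spec R$ if some $\Delta_v$ takes at least two values at its irreducible points. Such a component has characteristic zero.

\begin{prop}\label{prop:varies}
1) If $F=\Q$, every modular point lies on a component on which the weight varies.

2) Under \textup{(H)}, the weight varies on every component on which $y\ne0$.
\end{prop}

\begin{proof}
Let $F=\Q$, and let $C$ be a component of some $\Spec\T(N)_\km$ whose irreducible locus is non-empty. The cuspidal eigenforms of level $N$ are dense in $C$. Since $\dim C\ge4$, there are infinitely many of them, so their weights $k$ are unbounded. At these points $\Delta_p=(k-1)^2$. Thus the weight varies on any component of $\Spec R$ containing the image of $C$.

This proves 1). It also proves 2) for $F=\Q$, by Theorem \ref{thm:zhang}(2), because every minimal prime of $R$ is contracted from a minimal prime of $R^{\mathrm{ps}}$.

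For $F\ne\Q$, take $E$ as in Theorem \ref{thm:zhang}(3). Its reducible locus has dimension at most $2<1+n$, and so maps into a proper closed subset of $\Spec\Lambda_F$. The points outside this subset are $p$-adically dense, and they lift to irreducible points of $E$. There we have
\[
\Delta_v=\bigl(2k(\psi_v)-k(\chi|_{G_{F_v}})\bigr)^2,
\]
where $k$ denotes the Sen weight of a character. The right-hand side is a non-constant continuous function on the points of $\Lambda_F$.
\end{proof}

\section{Specializations of modular points}\label{sec:spec}

We now prove Theorem \ref{thm:spec}, working on one component at a time.

\subsection{Exceptional divisors}

\begin{prop}\label{prop:key}
Let $A$ be an $\cO$-flat domain quotient of $R$ of dimension $1+\delta$, and let $s\in A^{r+1}$ be non-zero.

1) The set of all $\spe_s(z)$, for points $z$ of $A$, has dimension at most $\delta$.

2) Suppose that $\Delta_v$ is non-constant on the irreducible points of $A$. Let $\cS$ be the set of irreducible points with $s(z)\ne0$ and $\Delta_v(z)\in\Z_p$. Then $\dim\spe_s(\cS)\le\delta-1$.
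\end{prop}

\begin{proof}
Let $X_0\subset\PP^r_A$ be the closure of the generic point $[s_0:\dots:s_r]$, and let $X$ be its normalization. Since $A$ is excellent, $X$ is finite over $X_0$. It is proper and birational over $\Spec\widetilde A$, and isomorphic to it where $s\ne0$.

A point $z$ with $s(z)\ne0$ lifts to some $X(\cO_{K'})$ by the valuative criterion. Fix one lift for each $z$. Its specialization lies in the fibre $Y$ of $X$ over the closed point of $\Spec A$, and maps to $\spe_s(z)$.

Let $D\subset Y$ be irreducible and closed, with generic point $\eta$. The dimension formula for the universally catenary domain $A$ gives
\begin{equation}\label{eq:dim}
\dim\cO_{X,\eta}=1+\delta-\dim D.
\end{equation}
The left-hand side is positive, which proves 1).

Suppose that 2) fails. Then the closure of the specializations of $\cS$ in $Y$ has an irreducible component $D$ of dimension $\delta$. The specializations lying in $D$ are dense in $D$.

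\medskip
\emph{Step 1. An affinoid attached to $D$.}
By \eqref{eq:dim} and normality, $\cO_{X,\eta}$ is a discrete valuation ring. Choose $\tau_0$ such that the ideal $I=(y(\sigma,\tau_0):\sigma\in G)$ of $A$ is non-zero. Choose $\sigma_0$ such that $y(\sigma_0,\tau_0)$ generates $I\cO_{X,\eta}$. On a sufficiently small affine neighbourhood $\Spec B$ of $\eta$, the ideal of $D$ is generated by one element $\pi$, and
\[
\varpi B=\pi^eB,\qquad IB=y(\sigma_0,\tau_0)B
\]
for some $e\ge1$. Since $D\subset Y$, we have $\km_A\subset\pi B$, and so $\km_A^e\subset\varpi B$.

It follows that $B/\varpi B$ is of finite type over $\F$. Let $\widehat B$ be the $\varpi$-adic completion of $B$. Then $\mathcal A=\widehat B[1/p]$ is affinoid.

The element $\pi$ is a non-zero-divisor in $\widehat B$, and $\widehat B/\pi=B/\pi$ is a domain. Hence $\mathcal A$ is a domain, and each non-zero $f\in\mathcal A$ is uniquely $\pi^mg$ with $m\in\Z$ and $g\in\widehat B\setminus\pi\widehat B$. Put $|f|_D=|\varpi|^{m/e}$. This is an absolute value on $\mathcal A$ extending that of $K$.

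Discard from $\cS$ the points that do not specialize into $\Spec B/\pi$. The remaining ones define points of $\Sp\mathcal A$, and $|\pi(z)|=|\varpi|^{1/e}$ at each of them. For $f=\pi^mg$ as above, we obtain
\begin{equation}\label{eq:generic}
|f(z)|=|f|_D
\end{equation}
whenever $z$ specializes into the dense open subset of $D$ on which $g$ is non-zero.

\medskip
\emph{Step 2. The Sen polynomial on $\mathcal A$.}
By the choice of $\sigma_0$, formula \eqref{eq:wiles} defines a representation $G\to\GL_2(B)$. It is continuous for the $\varpi$-adic topology. Indeed, each entry is the composite of a continuous map to $A$ or $I$ with an $A$-linear map to $B$. The topology of $I\subset A$ is the $\km_A$-adic one by Artin--Rees, and $\km_A^eB\subset\varpi B$. Theorem \ref{thm:sen} now gives an element $\Delta\in\mathcal A$ with $\Delta(z)=\Delta_v(z)$ at every point.

\medskip
\emph{Step 3. The element $\Delta$ is constant.}
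Fix $m\ge1$, and partition $\cS$ according to the class of $\Delta(z)$ in $\Z_p/p^m\Z_p$. There are finitely many parts, and $D$ is irreducible. So one part, belonging to an integer $j_m$, specializes densely in $D$. Applying \eqref{eq:generic} to $\Delta-j_m$ gives
\[
|\Delta-j_m|_D\le|p|^m.
\]
The sequence $(j_m)$ is therefore Cauchy. Its limit $\lambda\in\Z_p$ satisfies $|\Delta-\lambda|_D=0$, so $\Delta=\lambda$ in $\mathcal A$.

\medskip
\emph{Step 4. Propagation to the component.}
Choose $z\in\cS$. Since $s(z)\ne0$, the rings $\widetilde A[1/p]$ and $B[1/p]$ have the same local ring at $z$. If $\mathfrak a$ is the kernel of $z$ on $B$, then each $B/\mathfrak a^m$ is finite over $\cO$, and so equals $\widehat B/\mathfrak a^m\widehat B$. Thus $\Sp\mathcal A\to\mathfrak X$ is an isomorphism on completed local rings at $z$.

Near $z$, the pullback of $\Delta_v$ equals $\Delta$, because they have the same values and $\mathcal A$ is reduced. Lemma \ref{lem:identity} now makes $\Delta_v$ constant on the irreducible points of $A$. This contradicts the hypothesis.
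\end{proof}

\subsection{Proof of the specialization theorem}\label{sec:spec-proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
In both cases, the points in question are irreducible and of integral weight. By Proposition \ref{prop:varies}, each lies on a component of $\Spec R$ on which the weight varies. There are finitely many such components, and they have dimension $1+2n$ by Theorem \ref{thm:zhang}. Apply Proposition \ref{prop:key}(2) to those on which $s$ is non-zero.
\end{proof}

\section{Serre's conjecture with fixed ramification}\label{sec:serre}

Here we express the extension class of a lift as a specialization. Theorem \ref{thm:ext} and Corollary \ref{cor:level} then follow.

\subsection{Extension classes}\label{sec:ext}

Let $\bar T=1+\bar\chi$. Let $\mathcal Z$ be the space of continuous functions $b:G\to\F$ satisfying
\[
b(\sigma\tau)=b(\tau)+b(\sigma)\bar\chi(\tau),\qquad b(c_0)=0.
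\]
Since $p$ and $\bar\chi$ are odd, $b\mapsto b\bar\chi^{-1}$ identifies $\mathcal Z$ with $H^1(G,\F(\bar\chi^{-1}))$. Put $h=\dim\mathcal Z$. Choose $\sigma_1,\dots,\sigma_h\in G$ such that evaluation at these elements gives $\mathcal Z\cong\F^h$. This identifies $\PP$ with $\PP^{h-1}$.

As $R$ is Noetherian, there are finitely many $\tau_j\in G$ such that the $y(\sigma,\tau_j)$ generate the same ideal as all the $y(\sigma,\tau)$. Put
\[
s^{(j)}=\bigl(y(\sigma_1,\tau_j),\dots,y(\sigma_h,\tau_j)\bigr)\in R^h.
\]

\begin{lem}\label{lem:class}
If $\rho$ is an irreducible lift of $x$, then $x=\spe_{s^{(j)}}(z_\rho)$ for some $j$.
\end{lem}

\begin{proof}
Twisting to determinant $\chi$ does not change the reduction. Choose a basis of the lattice in which $\rho(c_0)=\diag(1,-1)$, and write $\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The stable line of $\bar\rho_x$ is the line fixed by $c_0$. So the reduction is upper triangular, and the $b(\sigma_i)$ reduce to homogeneous coordinates of $x$.

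Irreducibility gives $c(\tau_j)\ne0$ for some $j$. For this $j$, we have $s^{(j)}(z_\rho)=c(\tau_j)\,(b(\sigma_1),\dots,b(\sigma_h))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
The bounds on $\PP^{\mathrm{mod}}$ and $\PP^{\mathrm{int}}$ follow from Lemma \ref{lem:class} and Theorem \ref{thm:spec}. The bound on $\PP^{\mathrm{irr}}$ follows from the same lemma, Theorem \ref{thm:zhang} and Proposition \ref{prop:key}(1).
\end{proof}

\subsection{Unboundedness of the level}\label{sec:level}

We record a standard consequence of duality, which is used again in Section \ref{sec:lifts}.

\begin{lem}\label{lem:PT}
Let $W$ be a finite $\F[G]$-module. Then the restriction map $H^2(G,W)\to\bigoplus_{v\in\Sigma,\,v\nmid p}H^2(F_v,W)$ is surjective.
\end{lem}

\begin{proof}
By Poitou--Tate duality, the image of $H^2(G,W)$ in $\bigoplus_{v\in\Sigma}H^2(F_v,W)$ is the kernel of the map to $H^0(G,W^\vee(1))^\vee$. A single summand with $v\mid p$ already surjects onto that group.
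\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:level}]
Let $S$ contain $p$ and the ramified primes of $\bar\chi$. Add two primes whose Frobenius is complex conjugation in the field cut out by $\bar\chi$ and $\omega$. At these two primes $\bar\chi\omega$ is trivial, so the local $H^2$ of $\bar\chi^{-1}$ is non-zero. Lemma \ref{lem:PT} and the global Euler characteristic formula give
\[
\dim H^1(G_{\Q,S},\bar\chi^{-1})=1+\dim H^2(G_{\Q,S},\bar\chi^{-1})\ge3.
\]
For $\bar\chi=\omega^{-1}$ and $S=\{2,3,5,p\}$, the same inequality follows from Kummer theory.

Let $\Sigma$ consist of $S$ and all primes up to $M$. The classes unramified outside $S$ form a linear subspace of $\PP$ of dimension at least $2$. By Theorem \ref{thm:ext}(1), a dense open subset of this subspace avoids $\PP^{\mathrm{mod}}$.
\end{proof}

Theorem \ref{thm:spec} gives a similar conclusion modulo $p^2$ for irreducible residual representations.

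\begin{cor}
Take $\cO=W(\F)$. Let $\rho_0:G_{\Q,S}\to\GL_2(\cO/p^2)$ be odd, with determinant $\chi\bmod p^2$ and absolutely irreducible reduction $\bar\rho$. The deformations of $\bar\rho$ to $W(\Fbar)/p^2$, unramified outside $S$ and with this determinant, form an affine space of dimension at least $2$. For each finite $\Sigma\supset S$, those congruent modulo $p^2$ to a newform of level supported on $\Sigma$ form a subset of dimension at most $1$.
\end{cor}

\begin{proof}
Write $R_\Sigma\twoheadrightarrow R_S$ for the two deformation rings. Choose $t_1,\dots,t_m\in R_\Sigma$ which vanish at $\rho_0$ and map to a basis of $\km_{R_S}/(\km_{R_S}^2,p)$. The Euler characteristic formula gives $m\ge2$.

The map $z\mapsto(z(t_i)/p)_i$ identifies the deformations with $\Fbar^m$. If $\tr\rho_f$ is congruent modulo $p^2$ to the trace of $z$, then $z_{\rho_f}\equiv z\pmod{p^2}$. So these coordinates are those of $\spe_s(z_{\rho_f})$ for $s=(p,t_1,\dots,t_m)$. Apply Theorem \ref{thm:spec}(1).
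\end{proof}

\section{Components without modular points}\label{sec:lifts}

It remains to find cases in which $\PP^{\mathrm{irr}}$ has dimension $2n$. We assume (H) throughout this section, and enlarge $\F$ so that the class $x$ under discussion is defined over $\F$.

\begin{defn}
Let $v\nmid p$ be a place at which $\bar\chi$ is unramified. It has \emph{type} $+$ if $\bar\chi|_{G_{F_v}}=\omega^{-1}$ and $q_v\not\equiv1\pmod p$. It has \emph{type} $-$ if $\bar\chi|_{G_{F_v}}=\omega$ and $q_v^2\not\equiv1\pmod p$.
\end{defn}

At a place of either type, $\cO_{F_v}^\times$ has no non-trivial pro-$p$ quotient. So every lift of an unramified character is unramified there.

\subsection{The lower bound with a Steinberg condition}

Let $v\in\Sigma$ have type $-$, and put $q=q_v$. Let $\varphi$ be a Frobenius lift at $v$, and let $\tau$ be an inertia element generating the maximal pro-$p$ quotient of inertia.

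Since $\bar\chi\omega$ is non-trivial on $G_{F_v}$, the representation $\bar\rho_x$ is unramified at $v$. Let $\rho$ be its universal deformation over $R_x^\chi$. Then $\rho(\varphi)$ has eigenvalues $\alpha\equiv1$ and $\beta\equiv q$ modulo the maximal ideal. Put $t=\beta-q\alpha$.

\begin{prop}\label{prop:lower}
We have $\dim R_x^\chi/(t)\ge1+2n$.
\end{prop}

\begin{proof}
Choose a basis with $\rho(\varphi)=\diag(\alpha,\beta)$, and write $\rho(\tau)=1+(m_{ij})$. Let $I=(m_{11},m_{12},m_{22})$, and let $\km$ be the maximal ideal. All entries of $(m_{ij})^2$ lie in $\km I$. The relation $\rho(\varphi\tau\varphi^{-1})=\rho(\tau)^q$ therefore puts
\[
(1-q)m_{11},\qquad(\alpha/\beta-q)m_{12},\qquad(1-q)m_{22}
\]
in $\km I$. The three coefficients are units, so $I=0$ by Nakayama's lemma. With $u=m_{21}$, the relation becomes $tu=0$.

Put $W=\ad^0\bar\rho_x$ and $h^i=\dim H^i(G,W)$. We have $h^0=0$, and total oddness gives $h^1-h^2=2n$. Write $R_x^\chi=P/J$, where $P$ is a power series ring over $\cO$ in $h^1$ variables. Obstruction theory \cite[Section 1.6]{Mazur} gives an injection
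\[
\operatorname{ob}:(J/\km_PJ)^\vee\hookrightarrow H^2(G,W).
\]
Here $\operatorname{ob}(\lambda)$ is the obstruction to lifting $\rho$ to $P/J_\lambda$, and $J_\lambda\subset J$ is the kernel of $\lambda$.

Lift $\alpha,\beta,u$ to $\tilde\alpha,\tilde\beta,\tilde u\in P$, with $\tilde\alpha\tilde\beta=\chi(\varphi)$. Put $\tilde t=\tilde\beta-q\tilde\alpha$, so that $\tilde t\tilde u\in J$. If $\lambda(\tilde t\tilde u)=0$, then
\[
\varphi\mapsto\begin{pmatrix}\tilde\alpha&0\\0&\tilde\beta\end{pmatrix},\qquad
\tau\mapsto\begin{pmatrix}1&0\\\tilde u&1\end{pmatrix}
\]
lifts $\rho|_{G_{F_v}}$ to $P/J_\lambda$ with determinant $\chi$. So $\operatorname{ob}(\lambda)$ vanishes in $H^2(F_v,W)$.

This local group has dimension $1$ by local duality, and $H^2(G,W)$ surjects onto it by Lemma \ref{lem:PT}. Hence $J$ is generated by $\tilde t\tilde u$ and at most $h^2-1$ further elements. Consequently $J+(\tilde t)$ has at most $h^2$ generators, and $\dim R_x^\chi/(t)\ge1+h^1-h^2$.
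\end{proof}

\subsection{The reducible locus}

\begin{prop}\label{prop:lift}
Suppose that $h\le2n+1$, and that $\Sigma$ contains places $v_+$ and $v_-$ of types $+$ and $-$. If $\bar\rho_x$ is ramified at $v_+$, then $x\in\PP^{\mathrm{irr}}$.
\end{prop}

\begin{proof}
Form $t$ at $v_-$. By Proposition \ref{prop:lower}, the ring $R_x^\chi/(t)$ has a domain quotient $E$ of dimension at least $1+2n$. We claim that the representation $\rho$ over $E$ is generically irreducible.

Suppose not, and choose a basis with $\rho(c_0)=\diag(1,-1)$. Then $y=0$, while some $b(\sigma)$ is a unit. Hence
\[
\rho=\begin{pmatrix}\psi_1&b\\0&\psi_2\end{pmatrix},
\]
where $\psi_1$ lifts $1$ and $\psi_2$ lifts $\bar\chi$. Put $\kappa=\psi_1/\psi_2$. Write $q_\pm$ and $\varphi_\pm$ for the norm and a Frobenius lift at $v_\pm$.

At $v_+$, inertia acts through non-trivial unipotent matrices, so the tame relation determines $\kappa(\varphi_+)$. At $v_-$, the equation $t=0$ determines $\kappa(\varphi_-)$. We find
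\begin{equation}\label{eq:opposite}
\kappa(\varphi_+)=q_+,\qquad\kappa(\varphi_-)=q_-^{-1}.
\end{equation}

Leopoldt's conjecture holds for the abelian field $F$ \cite{Brumer}. So there are an integer $m\ge1$, divisible by $p-1$, and a continuous character $\xi:1+p\Z_p\to E^\times$ such that $\kappa^m=\xi\circ\langle\varepsilon\rangle$. By \eqref{eq:opposite}, we have $\xi(w)=w^m$ on the closed subgroup generated by $\langle q_+\rangle$. Likewise $\xi(w)=w^{-m}$ on the closed subgroup generated by $\langle q_-\rangle$.

Both subgroups are open. For $w\ne1$ in their intersection, the non-zero element $w^{2m}-1\in\Z_p$ vanishes in $E$. Thus $E$ has characteristic $p$.

Now $\xi$ is trivial on an open subgroup, so $\kappa$ has finite order. The group $1+\km_E$ is torsion-free, since $E$ is a domain of characteristic $p$. Hence $\kappa=\bar\chi^{-1}$. The fixed determinant then gives $\psi_1=1$ and $\psi_2=\bar\chi$.

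Therefore $b\in\mathcal Z\otimes_\F E$. After a diagonal conjugation, one unit coordinate of $b$ is constant. So $\rho$ is pulled back from a deformation over $\F[[Y_1,\dots,Y_{h-1}]]$. By universality, this ring surjects onto $E$. This gives $\dim E\le h-1\le2n$, a contradiction, and proves the claim.

Let $\kq$ be a minimal prime of $R_x^\chi$ contained in the kernel of $R_x^\chi\to E$. Its representation is irreducible. By Theorem \ref{thm:zhang}(4) and Proposition \ref{prop:varies}(2), we have $\varpi\notin\kq$. The irreducible locus in the Jacobson scheme $\Spec(R_x^\chi/\kq)[1/p]$ is open and non-empty. Any closed point of it gives the required lift.
\end{proof}

\subsection{Construction of the examples}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We first show that it suffices to find the following data:
\begin{enumerate}
\item[(a)] a totally odd $\bar\chi$ satisfying (H), and a finite set $S$ containing its ramified places and the places above $p$, such that $H^2(G_{F,S},\bar\chi^{-1})=0$;
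\item[(b)] outside $S$, a set of $n+1$ places of type $+$ and one place of type $-$.
\end{enumerate}
Let $\Sigma$ be the union of these sets. By (a), $\dim H^1(G_{F,S},\bar\chi^{-1})=n$, and the localization sequence
\[
0\to H^1(G_{F,S},\bar\chi^{-1})\to H^1(G,\bar\chi^{-1})\to\bigoplus_{v\in\Sigma\setminus S}H^0(F_v,\bar\chi^{-1}\omega^{-1})\to0
\]
is exact. Each place of type $+$ contributes one dimension, and the place of type $-$ contributes none. So $h=2n+1$.

The classes ramified at a fixed place of type $+$ form the complement of a hyperplane in $\PP\cong\PP^{2n}$. They lie in $\PP^{\mathrm{irr}}$ by Proposition \ref{prop:lift}. Remove from this complement the closure of $\PP^{\mathrm{int}}$, which has dimension at most $2n-1$ by Theorem \ref{thm:ext}(2). What remains is the required $U$.

\medskip
\emph{Case 1: $F=\Q$, $p=13$ and $\bar\chi=\omega^5$.}
Take $S=\{13\}$. The character $\bar\chi\omega=\omega^6$ is non-trivial at $13$, and $\Q(\mu_{13})$ has class number one. Poitou--Tate duality gives (a). Modulo $13$, we have $3^6\equiv17^6\equiv1$ and $5^2\equiv-1$. So $3$ and $17$ have type $+$, and $5$ has type $-$.

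\medskip
\emph{Case 2: general $F$ and $p\ge5$.}
Choose a prime $r\ne p$, unramified in $F$, with $r\equiv p\pmod{2(p-1)}$. Then $(r-1)/(p-1)$ is an odd integer, so any surjective character $\psi:(\Z/r\Z)^\times\to\F_p^\times$ is odd. Fix one. Choose also an odd prime $\ell\ne p,r$ that is unramified in $F$. Let $\Q_m$ be the $m$-th layer of the cyclotomic $\Z_\ell$-extension of $\Q$, and put $L_m=F(\mu_{pr})\Q_m$.

By Washington's theorem \cite{Washington}, the $p$-parts of the class groups of the $L_m$ have bounded order. The natural maps between them are injective, since $\ell\ne p$. So we may fix $m$ such that $\Gal(L_m/L_{m-1})$ acts trivially on the $p$-class group of $L_m$. Let $\theta:\Gal(\Q_m/\Q)\to\F^\times$ be faithful. Put $\bar\chi=(\psi\theta)|_{G_F}$, and let $S$ be the set of places above $pr\ell$. Then $\bar\chi$ is totally odd and unramified above $p$, so (H) holds.

The character $\bar\chi\omega$ is ramified at every place of $S$. Thus the local groups $H^2(F_v,\bar\chi^{-1})$ vanish for $v\in S$. By duality, $H^2(G_{F,S},\bar\chi^{-1})$ is dual to the group of classes in $H^1(G_{F,S},\bar\chi\omega)$ that are trivial at all places of $S$.

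Restriction to $L_m$ is injective on such classes, because the abelian group $\Gal(L_m/F)$ acts through a non-trivial character. The restriction of such a class is an equivariant homomorphism from the class group of $L_m$ to $\F(\bar\chi\omega)$. It is zero, since $\Gal(L_m/L_{m-1})$ acts non-trivially on the target. This proves (a).

Finally, $F$ is unramified at $p$, $r$ and $\ell$, so
\[
\Gal(L_m/F)\cong(\Z/p\Z)^\times\times(\Z/r\Z)^\times\times\Gal(\Q_m/\Q).
\]
Let $\gamma$ generate $\F_p^\times$. Then $\gamma^2\ne1$, as $p\ge5$. By Chebotarev's theorem, infinitely many Frobenius elements have $(\omega,\psi,\theta)=(\gamma,\gamma^{-1},1)$, and infinitely many have $(\omega,\psi,\theta)=(\gamma,\gamma,1)$. The corresponding places have types $+$ and $-$, respectively. This proves (b).
\end{proof}

\subsection{Open question: finiteness of modular extension classes}\label{sec:open}

Over $\Q$, Theorem \ref{thm:ext} gives no restriction when $\PP$ is a line. Its proof uses only the Sen weights of modular points, whereas these points are also de Rham. This further condition may remove the remaining dimension.

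\begin{ques}
For $F=\Q$, is $\PP^{\mathrm{mod}}$ always finite?
\end{ques}

We also leave open \cite[Question 5.6.2(2)]{Zhang}, which asks whether modular points are dense in a component of $\Spec R_x^\chi$ once it contains an irreducible one.

\end{document}
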